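# Near-Linear Algorithm for the Planar Three-Center Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar $k$-center problem asks for $k$ congruent disks of minimum radius that cover $n$ given points. Cho, Oh, Wang and Xue solved the case $k=2$ in optimal $O(n\log n)$ time and asked for the largest $k$ that admits a near-linear algorithm. For $k=3$, the best recorded bound was $O(n^5\log n)$. We give a deterministic $n\log^{O(1)}n$-time algorithm for $k=3$. We also prove that the case $k=4$ is 3SUM-hard, which was known only for $k\ge6$. So the largest such $k$ is three, unless 3SUM can be solved in near-linear time.

## 1 Introduction

The *planar $k$-center* problem takes a set $S$ of $n$ points in the plane and asks for the least radius $\mathsf{opt}$ at which $k$ congruent disks can cover $S$. It is solvable in $n^{O(\sqrt k)}$ time in general [12] and in linear time for $k=1$ [15].

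For $k=2$, Sharir [16] found the first near-linear algorithm. After improvements by Eppstein [7], Chan [5] and Wang [18], Cho, Oh, Wang and Xue [6] reached $O(n\log n)$ time. This matches Eppstein's lower bound, so the remaining direction is to increase $k$. They asked how far $k$ can grow before $O(n\log n)$ time, or near-linear time, becomes impossible.

Much less is known for $k=3$. Blank et al. [4] record $O(n^5\log n)$ as the best bound. Trying $O(n^2)$ positions for one disk and solving a two-center problem for each gives roughly cubic time. Even for points in convex position, the bound cited in [6] is near-quadratic. Blank et al. proved that planar six-center is 3SUM-hard, and asked whether three-center has a conditional lower bound of the form $n^{1+\varepsilon}$.

**Our result.** We show that it has none. The main step is a decision algorithm.

**Theorem 1.** *Let $S$ be a set of $n$ points in the plane. In $O(n)$ time one can compute $r_0$ with $r_0/2\le\mathsf{opt}\le r_0$ for the three-center problem. Then, for any $r\in[r_0/2,r_0]$, a deterministic $O(n\log^9n)$-time algorithm finds three radius-$r$ disks covering $S$ or reports that none exist. Its comparisons involving $r$ form $O(\log^8n)$ batches of $O(n\log^2n)$ independent comparisons.*

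**Corollary 2.** *The planar three-center problem has a deterministic $O(n\log^{18}n)$-time algorithm.*

*Proof.* We use parametric search [14]. If $r_0/2$ is feasible, we are done. Otherwise maintain $r^-<\mathsf{opt}\le r^+$, starting from $r_0/2$ and $r_0$, and simulate the decision algorithm on an unspecified $r\in(r^-,r^+)$.

Each comparison changes its outcome at $O(1)$ values of $r$. For each batch, a binary search with $O(\log n)$ calls to Theorem 1 shrinks the interval until it contains none of these values. At the end, the algorithm gives one answer on the whole interval. It rejects radii just above $r^-$, so $\mathsf{opt}=r^+$. ∎

We have not tried to minimize the exponents, and we do not reach $O(n\log n)$.

Our second result gives evidence that three is the limit. In 3SUM one seeks $v_1+v_2+v_3=0$ with each $v_i$ from a given set. In 4-AP one seeks a nonconstant four-term arithmetic progression in a given set. In both, the input consists of $n$ integers of polynomial size.

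**Theorem 3.** *In near-linear time, 3SUM reduces to one instance of planar four-center, and 4-AP reduces to $O(\log n)$ instances of planar five-center. Each instance has $O(n)$ points.*

The hypothesis that 3SUM needs quadratic time was recently refuted [1], but the known algorithms remain far from linear; see the $O(n^{1.921})$ bound in [2]. The hypothesis that 4-AP needs $n^{2-o(1)}$ time is now used in its place [8]. Under that hypothesis, five-center needs $n^{2-o(1)}$ time.

**Other related work.** Hagauer and Rote [11] minimize the largest diameter of three clusters in $O(n^2\log^2n)$ time. Guessing approximate centers and sorting around a common point are standard in two-center algorithms [5, 7, 16]. Our grid search adapts the inference dimension of Kane, Lovett, Moran and Zhang [13]; a different search problem on grids is studied in [17]. Our counting lemma is a forbidden-pattern bound in the manner of [3, 9]. The reduction follows [4] in making two disks enforce opposite inequalities.

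**Outline.** Section 2 gives preliminaries and Section 3 develops the grid search. Section 4 describes the algorithm, and Section 5 proves it correct. Section 6 proves Theorem 3, and Section 7 lists open questions.

## 2 Preliminaries

**Basic notions.** We work on a real RAM that can find roots of constant-degree polynomials. We scale so that $r=1$. The coordinates of a point $p$ are $x(p)$ and $y(p)$, and $D(p)$ is the closed unit disk centered at $p$.

A set is *coverable* if it lies in a unit disk. By Helly's theorem, every non-coverable finite set has a non-coverable subset of at most three points. If $m$ is the midpoint of $ab$, then

$$|pm|^2=\tfrac12\left(|pa|^2+|pb|^2\right)-\tfrac14|ab|^2. \tag{1}$$

**Coverage.** Following [6, Section 3], let $\mathcal{CR}(T)$ be the union of all unit disks containing $T$. Thus $p\in\mathcal{CR}(T)$ exactly when $T\cup\{p\}$ is coverable. The set $\mathcal{CR}(T)$ is convex, being the Minkowski sum of $\bigcap_{t\in T}D(t)$ and a unit disk.

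**Range queries.** Suppose each point has two numerical keys. A *range* is the set of points whose keys lie in two given intervals.

**Lemma 4.** *After $O(n\log^4n)$ preprocessing time, one can test in $O(\log^6n)$ time whether a union of $O(1)$ ranges and $O(1)$ further points is coverable. If it is not, the test returns a non-coverable subset of at most three points.*

*Proof.* Build a range tree. For each canonical set, store the lower envelope of the upper semicircles of the disks $D(p)$ and the upper envelope of their lower semicircles, over the interval where all are defined. Two upper semicircles cross at most once, as do two lower ones, so the envelopes have linear size. We build them by divide and conquer, merging breakpoints by independent binary searches. This uses $O(\log^2n)$ batches of $O(n\log^2n)$ comparisons.

A query consists of $O(\log^2n)$ canonical sets. If its leftmost and rightmost points differ by more than $2$ in $x$, return them. Otherwise let $f$ be the lowest upper semicircle minus the highest lower semicircle. This function is strictly concave, and the query set is coverable exactly when $\max f\ge0$.

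In $O(\log^3n)$ time we can tell on which side of a given abscissa the maximum lies. A binary search in each envelope therefore finds its arcs at the maximum, in $O(\log^6n)$ total time. The $O(\log^2n)$ points defining these arcs, with the leftmost and rightmost points, define a function with the same maximum. We test all their triples. ∎

## 3 Searching with crosses

Consider a grid whose sides have length at most $N$. Along a *row* the first coordinate varies, and along a *column* the second varies.

A *probe* at a cell $z$ either succeeds or returns a *cross*. The cross is the union of a contiguous piece of the row of $z$ and a contiguous piece of its column, both containing $z$. A set of cells where the probe fails is *independent* if none of them lies in the cross of another.

**Lemma 5.** *Suppose every independent set has at most $M$ cells, where $N\le M\le N^{O(1)}$. Then $O(\log N)$ rounds of $O(M)$ probes either produce a success or cover the grid with crosses. The probes can be chosen deterministically in $O(M\log^3N)$ total time.*

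*Proof.* Call a cell *alive* if it lies in no cross returned so far, and let $\alpha$ be the number of alive cells. If $\alpha<16M$, probe them all. Otherwise put $w=\lfloor\alpha/16M\rfloor\ge\alpha/32M$.

Split the alive cells of each row into consecutively numbered *blocks* of $w$ cells, where the last block may be smaller. Do the same in each column. There are $O(M)$ blocks.

View each alive cell as an edge between its row block and its column block. All degrees are at most $w$, so a maximal matching has at least $\alpha/2w\ge8M$ edges. Classify these edges by the parities of their two block numbers, and probe the largest class $Z$. Then $|Z|\ge2M$.

Suppose all these probes fail. The cells of $Z$ whose crosses contain no other cell of $Z$ form an independent set. So at least $M$ of the crosses contain a second cell of $Z$. By parity, each such cross contains a full block adjacent to a block of its own cell.

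A block is counted in this way at most twice, and a cell belongs to two blocks. Hence at least $Mw/4\ge\alpha/128$ cells cease to be alive, and $O(\log N)$ rounds suffice.

For the implementation, note that the alive cells are the crossings between $O(M\log N)$ horizontal and vertical segments. These segments are the complements of the horizontal and the vertical pieces returned so far. A sweep in each direction, using a search tree with subtree sizes, counts the crossings and finds the block boundaries. One more sweep builds a greedy matching. It maintains the rows that have a segment at the current column and whose current block is unmatched. Each round takes $O(M\log^2N)$ time. ∎

A cross is *unbounded* if it extends from its cell to the end of the grid in one of the four directions. A set of cells is an *up-set* if it is closed under increasing either coordinate.

**Lemma 6.**

1. *An independent set has at most $4N$ cells with unbounded crosses.*
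2. *Let $\mathcal U$ be an up-set and $Z\subseteq\mathcal U$. Suppose that $(u^-,j^-)\notin\mathcal U$ whenever $(u,j),(u^-,j),(u,j^-)\in Z$ with $u^-<u$ and $j^-<j$. Then $|Z|=O(N\log N)$.*

*Proof.* If two crosses extend to the same end of the same row or column, one contains the cell of the other. This proves (1).

For (2), pad the grid to a square whose side $N$ is a power of two, and replace $\mathcal U$ by its upward closure. Partition $\mathcal U$ into maximal dyadic squares. Within one such square, every cell of $Z$ is the first cell of $Z$ in its row or in its column. So a square of side $w$ holds at most $2w$ cells of $Z$.

If $w<N$, the parent of the square meets both $\mathcal U$ and its complement. Each diagonal of slope one, in the grid of squares of side $2w$, holds at most one such parent. There are thus at most $4N/w$ maximal squares of side $w$, holding at most $8N$ cells of $Z$. Sum over $w$. ∎

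We also use part (2) with one or both axes reversed.

## 4 Algorithm of Theorem 1

**Preprocessing.** The greedy algorithm of Gonzalez [10] gives three points of $S$ such that the disks of some radius $r_0\le2\,\mathsf{opt}$ around them cover $S$. We may assume $r_0>0$.

Suppose unit disks $A,B,C$ with centers $a,b,c$ cover $S$. We may assume each contains a point of $S$, so each center is within $2r_0$ of a greedy point.

Fix a sufficiently small absolute constant $\varepsilon>0$. Take a lattice of spacing $\varepsilon r_0/2$ in this region, and a finite symmetric set of unit vectors approximating every direction to within $\varepsilon$. A *guess* chooses from these sets:

- approximate centers $\tilde a,\tilde b,\tilde c$ and a point $o$;
- at most two directions;
- an orthonormal coordinate system of either orientation.

There are $O(1)$ guesses, and they do not depend on $r$.

A point is *near $A$* if its distance from $\tilde a$ is at most $1+2\varepsilon$, and similarly for $B$ and $C$. A unit vector $d$ is a *front direction for $C$* if $\langle p-\tilde c,d\rangle\ge\varepsilon$ for every $p\in S$ that is near $A$ or $B$ and satisfies $\big||p\tilde c|-1\big|\le2\varepsilon$. Front directions for $A$ are defined symmetrically. Put $\eta=0.001$ and $o^\pm=(\pm\eta,0)$.

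**Lemma 7.** *After renaming the disks, there is a guess with $\tilde a,\tilde b,\tilde c$ within $\varepsilon$ of $a,b,c$ for which one of the following holds.*

- **(I)** *The point $o$ is interior to all three disks.*
- **(II)** *No point is near all three disks, and the guess contains front directions for $A$ and for $C$.*
- **(III)** *We have $o^\pm\in A\cap B$ and $x(a)\le x(b)$. Points of $A\cup B$ with $x\le-\eta$ lie in $A$, and those with $x\ge\eta$ lie in $B$. The guess contains a front direction $d$ for $C$. Moreover, either*
  - **(a)** *$d=(0,-1)$, $y(\tilde c)>1.09$, and all points near $A$ or $B$ have $y<1.01$; or*
  - **(b)** *no point with $x\le\eta$ that is near $A$ or $B$ is near $C$.*

We prove this in Section 5.1. A front direction reduces a disk to a family with one parameter.

**Lemma 8.** *Let $P$ be the set of points of $S$ near $A$ or $B$, and let $d$ be a front direction for $C$. In $O(n\log^2n)$ time one can either reject the guess or compute $O(n)$ unit disks $C_1,C_2,\dots$ with the following properties.*

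1. *Every $C_u$ contains $S\setminus P$ and has its center within $\sqrt2\,\varepsilon$ of $\tilde c$.*
2. *For each $p\in P$, the indices $u$ with $p\in C_u$ form an interval, which is computed.*
3. *If $\tilde a,\tilde b,\tilde c$ are within $\varepsilon$ of $a,b,c$, the guess is not rejected and some $C_u$ contains $P\cap C$.*

*When $d$ points down, the centers are ordered from left to right.*

*Proof.* Let $d$ point down, and let $\Sigma$ be the axis-parallel square of side $2\varepsilon$ centered at $\tilde c$. Put $K=\Sigma\cap\bigcap_{p\in S\setminus P}D(p)$, and reject if $K$ is empty. Under the hypothesis of (3), $c\in K$.

The lower boundary of $K$ is the graph of a convex function $\varphi$. A point $p\in P$ with $\big||p\tilde c|-1\big|>2\varepsilon$ lies in all unit disks centered in $\Sigma$, or in none. Every other $p\in P$ lies weakly below $\Sigma$. So it lies in the disk centered at $(x,\varphi(x))$ exactly when

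$$\varphi(x)\le y(p)+\sqrt{1-(x-x(p))^2}.$$

This holds on a closed interval of $x$. Place a disk at every endpoint of these intervals and of the domain of $\varphi$.

Moving $c$ straight down to the graph loses no point of $P$. Neither does moving it along the graph to a nearest chosen abscissa. This proves (3). We compute $K$ as in Lemma 4, find the intervals by binary search, and sort their endpoints with a sorting network. ∎

**Decision procedure.** For every guess we run three procedures, skipping any whose required front directions fail the definition. Each procedure defines a grid with $N=O(n)$ and a set of *good* cells. A good cell yields a cover of $S$, whether or not the guess is right. A probe succeeds at good cells, and otherwise returns a cross containing no good cell.

We apply Lemma 5 with $M=O(n\log n)$, and abandon the search if a round removes fewer cells than its proof promises. If no probe ever succeeds, we answer NO.

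**Procedure I.** Sort $S$ around $o$ as $p_1,\dots,p_n$, and set $p_{i+n}=p_i$. Let $e(s)$ be the largest index below $s+n$ such that $\{p_s,\dots,p_{e(s)}\}$ is coverable. The function $e$ is nondecreasing.

A cell $(s,t)\in[n]\times[2n]$ has two *gaps*,

$$\Gamma_1=\{i:e(s)<i<t\},\qquad \Gamma_2=\{i:e(t)<i<s+n\}.$$

The cell is good if the points indexed by $\Gamma_1\cup\Gamma_2$ are coverable. The other points are then covered by the two runs starting at $s$ and $t$.

Otherwise, the probe finds at most three indices in the gaps whose points are not coverable, and assigns each to a gap containing it. The cross consists of the cells in the same row or column where each index remains in its assigned gap.

**Procedure II.** Apply Lemma 8 to obtain families $A_s$ and $C_t$. A cell $(s,t)$ is good if $S\setminus(A_s\cup C_t)$ is coverable and all its points are near $B$.

Otherwise, this set contains a *witness*: either one point that is not near $B$, or at most three points near $B$ that are not coverable. The cross consists of the maximal pieces of the row and column around $(s,t)$ on which both disks miss the whole witness.

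**Procedure III.** Apply Lemma 8 to obtain $P$ and the family $C_u$. Let $P^+(u)$ be the points of $P$ whose interval is nonempty and starts after $u$. Let $P^-(u)$ be those whose interval is empty or ends before $u$. These two sets partition $P\setminus C_u$. As $u$ increases, $P^-(u)$ grows and $P^+(u)$ shrinks. Let $\mu(u)$ be the least $x$-coordinate in $P^+(u)$, or $+\infty$ if that set is empty.

A point of $P$ is *left* if $x<-\eta$ and *right* if $x>\eta$. Any other point is *top* if $y\ge0$ and *bottom* if $y<0$. Sort the bottom points by $x$.

In a cell $(u,j)$, the disk $C_u$ is used, and the first $j\ge0$ bottom points are given to $A$. The disk $A$ then takes as many top points as it can, from left to right, stopping before $\mu(u)$. The rest go to $B$. Formally, define

$$
\begin{aligned}
W(u,j,\xi)&=\{o^\pm\}\cup\{\text{first } j \text{ bottom points}\}\cup\{p\in P^-(u): p\text{ is left, or top with }x(p)\le\xi\},\\
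X(j)&=\{o^\pm\}\cup\{\text{the other bottom points}\},\\
Y(u)&=\{p\in P\setminus C_u: p\text{ is right, or top with }x(p)\ge\mu(u)\},\\
Q(u,j)&=\{p\in P^-(u): p\text{ is top},\ x(p)<\mu(u),\ W(u,j,x(p))\text{ is not coverable}\},
\end{aligned}
$$

and $R(u,j)=X(j)\cup Y(u)\cup Q(u,j)$. The sets $W$ and $Q$ grow with each argument, while $X$ shrinks. The definitions also give:

$(*)$ If $p\notin C_u$ is a top point and $W(u,j,x(p))$ is not coverable, then $p\in R(u,j)$.

The cell is good if $\mu(u)\ge-\eta$ and both $W(u,j,-\infty)$ and $R(u,j)$ are coverable. In that case $S$ is covered by $C_u$, a disk containing $R(u,j)$, and a disk containing the largest coverable set $W(u,j,\xi)$.

The probe performs the first applicable step below.

1. If $\mu(u)<-\eta$, or $W(u,j,-\infty)$ is not coverable, or $Y(u)\cup Q(u,j)$ is not coverable, return $\{(u,j'):j'\ge j\}$.
2. If $X(j)\cup Y(u)$ is not coverable, return $\{(u,j'):j'\le j\}$.
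3. If $X(j)\cup Q(u,j)$ is not coverable, return $\{(u',j):u'\ge u\}$.
4. If $R(u,j)$ is coverable, succeed.
5. Otherwise, find a non-coverable triple in $R(u,j)$. It must consist of points $g\in X(j)$, $g'\in Y(u)$ and $q\in Q(u,j)$. Let $F$ be the set of left and top points of $W(u,j,x(q))$. Return the following two pieces.
   - In the column, take all $(u,j')$ with $g\in X(j')$ and $q\in Q(u,j')$.
   - In the row, take the maximal interval around $u$ on which $C_{u'}$ misses $F\cup\{g'\}$.

By monotonicity, the crosses in steps 1–3 and the column piece in step 5 contain no good cell. On the row piece we have $F\subseteq P^-(u')$, so $W(u',j,x(q))$ remains non-coverable. Since $q\in F$ and $x(q)<x(g')$, property $(*)$ shows that $R(u',j)$ still contains $g$, $g'$ and $q$.

**Time analysis.** Every set tested above is a union of $O(1)$ ranges, possibly with $o^\pm$. The keys are positions in a sorted order and endpoints of the intervals from Lemma 8. A binary search finds the first point of $Q(u,j)$, and binary searches find the ends of each cross.

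A probe thus makes $O(\log n)$ range queries and takes $O(\log^7n)$ time. There are $O(n\log^2n)$ probes, for a total of $O(n\log^9n)$ time. The final disks are obtained with the one-center algorithm.

Choosing the probes involves no comparison with $r$, and the probes of a round can run in lockstep. This gives $O(\log^8n)$ batches. Lemmas 4 and 8 add only $O(\log^2n)$ more.

## 5 Correctness of the algorithm

### 5.1 Geometric lemmas

*Proof of Lemma 7.* Rename the disks so that $|ab|\le|bc|\le|ac|$. Let $\rho$ be the radius of the smallest disk containing $a,b,c$. If $\rho\le0.99$, a lattice point close to its center gives (I).

Suppose $|ab|>1.9$. Among three points within distance $1+3\varepsilon$ of a common point, two are within $\sqrt3(1+3\varepsilon)<1.9$ of each other. So no point is near all three disks.

The angles of the triangle at $a$ and $c$ are at most $90^\circ$. Let $d$ bisect the angle at $c$. By (1), a point $p$ near $C$ and near another disk lies within $0.32$ of the midpoint of their centers. Hence $\langle p-c,d\rangle\ge0.95\cos45^\circ-0.32>0.3$. An approximation of $d$ is therefore a front direction for $C$. The same argument applies to $A$, giving (II).

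Now let $\rho>0.99$ and $|ab|\le1.9$. Choose coordinates in which $a=(-\lambda,0)$, $b=(\lambda,0)$ and $c=(c_x,c_y)$, with $0\le\lambda\le0.95$ and $c_x,c_y\ge0$. Some guessed coordinate system differs from this one by $O(\varepsilon)$ at all points within distance $5$ of the origin. The assertions of (III) about $A$ and $B$ follow, since the bisector of $ab$ is the $y$-axis.

If $|bc|>3$, then (b) holds with any $d$. If $|bc|\le3$ and $c_y\ge1.1$, then (a) holds. It remains to treat $|bc|\le3$ and $c_y<1.1$.

First, $c_x>\lambda$. Otherwise $4\lambda^2\le|bc|^2\le\lambda^2+c_y^2$. Then $(0,c_y/2)$ is within $\sqrt{7/12}\,c_y<0.85$ of all three centers, contradicting $\rho>0.99$. So $b$ lies in the disk with diameter $ac$, and $\rho=|ac|/2$.

Next, $c_x-\lambda\ge0.4$. Otherwise $4\lambda^2\le|bc|^2<1.37$, whence $c_x+\lambda<1.58$ and $|ac|^2<3.71<4\rho^2$. So the midpoint $m$ of $ac$ has $x(m)\ge0.2$.

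Let $p$ be near $A$ or $B$, with $x(p)\le\eta+O(\varepsilon)$. Since $|pa|^2-|pb|^2=4\lambda x(p)$, we have $|pa|^2\le1+4\eta+O(\varepsilon)$. If $p$ were also near $C$, then (1) would give

$$|pm|^2\le1+2\eta+O(\varepsilon)-0.99^2<0.15^2,$$

so $x(p)>0.05$. This contradiction proves (b).

Finally, any point $p$ in the definition of a front direction now has $x(p)>0$, so $|pb|\le1+3\varepsilon$. Consequently

$$2\langle p-c,b-c\rangle=|pc|^2+|bc|^2-|pb|^2\ge|bc|^2-O(\varepsilon).$$

Since $|bc|\ge|ac|/2>0.99$, an approximation of the direction of $b-c$ is a front direction. ∎

**Lemma 9.** *In case (III)(a), suppose $p\in P^-(u)$ has a nonempty interval and $p'\in P^+(u)$. Then $x(p)<x(p')$.*

*Proof.* Choose $u_1<u<u_2$ with $p\in C_{u_1}\setminus C_{u_2}$ and $p'\in C_{u_2}\setminus C_{u_1}$. Both points are lower than both centers. Let $f_1,f_2$ be the lower semicircles of these disks. The claim is immediate if $x(p)$ or $x(p')$ is outside their common domain. On that domain, $f_1-f_2$ is increasing. It is negative at $x(p)$ and positive at $x(p')$. ∎

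The next lemma is what limits the interaction among all three disks. Like the anchoring argument in [6, Section 5.2], it finds a common point of disks by taking a midpoint.

**Lemma 10.** *Let $A',C'$ be unit disks with $g,h,o^\pm\in A'$ and $g',h\in C'$, and suppose $\{g,g',o^\pm\}$ is coverable. Let $p,q$ be top points that lie outside $C'$ and lower than its center. If*

$$x(h)\le x(p)\le x(q)\le x(g'),$$

*then $p\in A'$ or $\{g,g',q\}$ is coverable.*

*Proof.* Let $a',c'$ be the centers, and put $m=(a'+c')/2$. The disks intersect, so $m\in A'\cap C'$. Also

$$\left|m-\tfrac12(g+g')\right|\le\tfrac12\left(|a'g|+|c'g'|\right)\le1.$$

Thus the unit disk centered at the midpoint of $gg'$ contains $g$, $g'$ and $m$. The convex set $\mathcal{CR}(\{g,g'\})$ therefore contains $m$, $g'$ and $o^\pm$.

Suppose $x(m)\ge x(p)$. The segment $hm\subseteq A'\cap C'$ meets the vertical line through $p$. It does so above $p$, since $p$ is outside $C'$ and lower than its center. The segment $o^-o^+\subseteq A'$ meets this line at or below $p$. Hence $p\in A'$.

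Otherwise $x(m)<x(q)$. The segment $mg'\subseteq C'$ then passes above $q$, and $o^-o^+$ passes through or below $q$. Both segments lie in $\mathcal{CR}(\{g,g'\})$, so $q$ does too. ∎

### 5.2 Proving the correctness

Suppose a cover exists, and take the guess from Lemma 7. We show that the corresponding procedure has a good cell, and that its independent sets have size $O(n\log n)$. Crosses contain no good cells, so Lemma 5 then finds one.

Let $Z$ be an independent set. By Lemma 6(1), we may discard its cells with unbounded crosses.

**Case (I).** The union of the disks is star-shaped around $o$. Two circles cross at most twice, so no two disks alternate four times along its boundary. After renaming, their cyclic order is therefore a subsequence of $A,B,C,B$.

Thus $S$ splits into four consecutive angular runs, possibly empty, covered by $A,B,C,B$. If the first and third runs start at $s$ and $t$, then both gaps of $(s,t)$ lie in $B$. This cell is good.

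At a cell of $Z$, both gaps have an assigned index, since otherwise the cross is unbounded. So one of them has exactly one.

Consider the cells where $\Gamma_1$ has exactly one assigned index $i$. Suppose $(s,t)$, $(s^+,t)$ and $(s,t^-)$ are such cells, with $s^+>s$ and $t^-<t$. Both moves can only enlarge $\Gamma_2$. By independence, $i$ leaves $\Gamma_1$ in both moves, so $t^-\le i\le e(s^+)$. Hence $\Gamma_1$ is empty at $(s^+,t^-)$.

The cells with nonempty $\Gamma_1$ form an up-set once the first axis is reversed. Lemma 6(2) now gives the bound. The argument for $\Gamma_2$ is symmetric.

**Case (II).** Lemma 8 provides $A_s\supseteq S\cap A$ and $C_t\supseteq S\cap C$ if the points it handles by property (1) are counted correctly. Precisely, each point of $S\cap A$ is either near $B$ or $C$, and so is retained by property (3), or is in every $A_s$ by property (1). The same holds for $C$. Hence $S\setminus(A_s\cup C_t)\subseteq B$, and $(s,t)$ is good.

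Each witness point has at most one interval in each family. Each such interval stops the cross in at most one direction. A point near $B$ has at most one nonempty interval in total, since no point is near all three disks. A witness therefore stops its cross in at most three directions. Every cross is unbounded, and we are done.

**Case (III): a good cell exists.** Choose $u$ with $P\cap C\subseteq C_u$, so that $P\setminus C_u\subseteq A\cup B$.

Over $[-\eta,\eta]$, the upper semicircle of $B$ minus that of $A$ is nondecreasing. By (III), it is nonpositive at $-\eta$ and nonnegative at $\eta$. Let $\xi^*$ be a zero. A top point of $A\cup B$ then lies in $A$ if $x\le\xi^*$, and in $B$ if $x\ge\xi^*$.

No bottom point lies in $C$. The same argument for lower semicircles gives $j$ such that the first $j$ bottom points lie in $A$ and the others lie in $B$.

We may assume $\mu(u)\ge\xi^*$. In case (b) this is automatic. In case (a), if it fails, Lemma 9 shows that every point of $P^-(u)$ with a nonempty interval has $x<\xi^*$. Pass to the guess that reverses the $x$-axis and exchanges $A$ and $B$. It also satisfies (III)(a), and it reverses the family $C_u$. For this guess the inequality holds.

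Now $W(u,j,\xi^*)\subseteq A$. So all top points of $R(u,j)$ have $x\ge\xi^*$, and $R(u,j)\subseteq B$. The cell $(u,j)$ is good.

**Case (III): independent sets are small.** Every remaining cell of $Z$ was handled by step 5. Its point $g'$ belongs to $P^+(u)$, since otherwise its cross is unbounded to the right.

Let $\mathcal D$ be the set of cells $(u_0,j_0)$ with the following property: there are $u_1>u_0$ and a left or top point $h\in P^-(u_1)\setminus P^-(u_0)$ such that $W(u_1,j_0,x(h))$ is coverable. This set is closed under decreasing either coordinate. The two claims below allow us to apply Lemma 6(2) to $Z\setminus\mathcal D$ and, with both axes reversed, to $Z\cap\mathcal D$.

**Claim 11.** *If $(u,j),(u^-,j),(u,j^-)\in Z$ with $u^-<u$ and $j^-<j$, then $(u^-,j^-)\in\mathcal D$.*

*Proof.* Let $g,g',q,F$ come from the probe at $(u,j)$. Its row piece does not reach $u^-$, and no disk before $C_u$ contains $g'$. So some $h\in F$ lies in $C_{u'}$ for an index $u'\in[u^-,u)$. Thus $h\in P^-(u)\setminus P^-(u^-)$.

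The column piece does not reach $j^-$, although $g\in X(j^-)$. So $W(u,j^-,x(q))$ is coverable. Since $x(h)\le x(q)$, so is $W(u,j^-,x(h))$. ∎

**Claim 12.** *If $(u,j),(u^+,j),(u,j^+)\in Z$ with $u^+>u$ and $j^+>j$, then $(u^+,j^+)\notin\mathcal D$.*

*Proof.* Again let $g,g',q,F$ come from $(u,j)$. No disk after $C_u$ meets $F$. By independence, $g'\in C_{u'}$ for some $u'\in(u,u^+]$. Similarly, $q\in Q(u,j^+)$, so $g$ must be among the first $j^+$ bottom points.

Suppose $u_1$ and $h$ witness $(u^+,j^+)\in\mathcal D$. Let $A'$ be a unit disk containing $W(u_1,j^+,x(h))$. Then $g,h,o^\pm\in A'$.

The set $W(u,j,x(q))$ is not coverable, so it has a point $p\notin A'$. Comparing the two sets $W$, we see that $p$ is a top point and

$$x(h)<x(p)\le x(q)<\mu(u).$$

In particular $h\notin P^+(u)$. Since also $h\notin P^-(u^+)$, we get $h\in C_{u'}$. This excludes case (b), so all points of $P$ are lower than the center of $C_{u'}$.

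The points $p,q\in P^-(u)$ lie outside $C_{u'}$, and $x(q)<x(g')$. The set $\{g,g',o^\pm\}$ is coverable because step 2 did not apply. Lemma 10, with $C'=C_{u'}$, shows that $p\in A'$ or that $\{g,g',q\}$ is coverable. Both are false. ∎

Hence $|Z|=O(n\log n)$, and Theorem 1 is proved.

## 6 Hardness of four and five centers

**The configuration.** Let $B,B'$ be the unit disks centered at $(\mp0.2,0)$, and let $A,A'$ be those centered at $(\mp0.8,1.8)$. For five centers, choose $\sigma\in(0.1,0.2)$ and add the disk $E$ centered at $(0,-t)$, where

$$t=\sqrt{1-\sigma^2}+\sqrt{1-(0.2-\sigma)^2}.$$

A *contact* is a designated crossing of two circles. The contacts form *channels* leading from $B$ to $B'$, as listed below. Here $y_0=\sqrt{0.96}$.

| Channel | Disks | Contacts | Outward normal of $B$ |
|---|---|---|---|
| 1 | $B,B'$ | $(0,y_0)$ | $(0.2,y_0)$ |
| 2 | $B,B'$ | $(0,-y_0)$ | $(0.2,-y_0)$ |
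| 3 | $B,A,A',B'$ | $(-0.8,0.8)$, $(0,2.4)$, $(0.8,0.8)$ | $(-0.6,0.8)$ |
| 4 | $B,E,B'$ | $\left(\mp(0.2-\sigma),-\sqrt{1-\sigma^2}\right)$ | $\left(\sigma,-\sqrt{1-\sigma^2}\right)$ |

The disks $A,A',E$ also have the *pivots* $(-1.8,1.8)$, $(1.8,1.8)$ and $(0,-t-1)$, respectively.

Direct substitution shows that every contact is transversal, and that every contact and pivot lies outside the other disks. For each disk, the outward normals $\nu$ at its contacts and pivot positively span the plane. For example, those of $A$ are $(0,-1)$, $(0.8,0.6)$ and $(-1,0)$. Choose mirror-symmetric weights $\omega>0$ with $\sum\omega\nu=0$ at each disk.

Each disk also has three boundary points, its *pins*, that lie outside the other disks and whose normals positively span the plane. Take the angles $85^\circ,180^\circ,268^\circ$ on $B$ and $45^\circ,135^\circ,260^\circ$ on $A$. Take their mirror images on $B'$ and $A'$, and $30^\circ,150^\circ,270^\circ$ on $E$.

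**Lemma 13.** *These $k\in\{4,5\}$ disks form the only cover of their union by $k$ unit disks.*

*Proof.* Ignore $E$ when $k=4$. The points $(\mp1.2,0)$, $(\mp1.4,2.6)$ and $(0,-t-1)$ are pairwise more than $2$ apart. They identify the disks $B_*,B'_*,A_*,A'_*,E_*$ of any cover.

A disk cannot contain a point at distance more than $2$ from one of its known points. Applying this rule, and making each deduction together with its mirror image, we obtain in turn:

1. $(-0.8,-0.8)\in B_*$, and then $(-1.8,1.8)\in A_*$.
2. The antipodal points $(-0.8,1.8)\pm(1,1)/\sqrt2$ lie in $A_*$, so $A_*=A$.
3. Points of $\partial B$ just right of $(-0.2,1)$ are outside $A\cup A'$ and more than $2$ from $(0.8,-0.8)$. They lie in $B_*$, and by closedness so does $(-0.2,1)$.
4. $(\pm1,-t)\in E_*$, so $E_*=E$.
5. The point $(-0.2,-1)$ is outside $A\cup A'\cup E$ and more than $2$ from $(0.2,1)$. It lies in $B_*$, so $B_*=B$. ∎

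If a disk is translated by $\tau x$, define its *reach* at a contact or pivot to be $\omega\langle\nu,x\rangle$. Its reaches sum to zero. Let $\ell_i(x)$ be the reach of $B$ in channel $i$.

**Lemma 14.** *Fix a small constant $\gamma>0$. Given a nonempty set $V_i\subseteq[-U,U]$ for each channel, with $U\ge1$ and $O(n)$ numbers in total, one can construct $O(n)$ points in $O(n\log n)$ time such that:*

1. *if some $x$ has $\ell_i(x)\in V_i$ for all $i$, then $k$ unit disks cover the points;*
2. *if $k$ unit disks cover the points, then some $x$ has every $\ell_i(x)$ within $O(\gamma)$ of $V_i$.*

*Proof.* Choose a constant $\delta>0$ so small that, when each disk moves by at most $\delta$, no disk comes within $\delta$ of a pin, pivot or contact that is not its own.

There is a fixed finite set in the union of the open disks, all of whose covers are within $\delta$ of the configuration. Otherwise, taking increasingly dense sets and passing to a limit would contradict Lemma 13. Include this set.

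Choose large constants $c_1,c_2,c_3$ in that order, and put $H=c_2U$ and $\tau=\gamma/(c_3U^2)$. Include the pins, each moved inward by $c_1\tau U$.

For a point $z+\tau w$ close to a contact or pivot $z$, call $\omega\langle\nu,w\rangle$ its *level* for the disk in question. Add the following points.

- At each pivot, add one point of level $-\gamma$.
- At each contact of channel $i$, write $V_i=\{v_1<\dots<v_m\}$ and put $v_0=-H$, $v_{m+1}=H$. For each $j=0,\dots,m$, add the point with level $v_{j+1}-\gamma$ for the first disk along the channel and level $-v_j-\gamma$ for the second. It exists by transversality.

The squared distance from $z+\tau w$ to a center translated by $\tau x$ is

$$1+2\tau\langle\nu,w-x\rangle+\tau^2|w-x|^2.$$

Suppose $|w|,|x|=O(U)$. Then the point is covered if the reach exceeds its level by at least $\gamma/2$, and it is missed if the reach falls short by at least $\gamma/2$. This slack also allows coordinates to be rounded to $O(\log U)$ bits.

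For (1), translate $B$ by $\tau x$, and translate $B'$ by minus the mirror image of $\tau x$. Give each intermediate disk of channel $i$ the reaches $-\ell_i(x)$ and $\ell_i(x)$ at its two contacts, and $0$ at its pivot. This is possible because every triple of reaches with sum zero is attained. All translations have length $O(\tau U)$, and all points are covered.

For (2), each disk must cover its own pins. This gives $\langle\nu,x\rangle\ge-O(U)$ in three positively spanning directions, so $|x|=O(U)$. Thus all reaches are less than $H-2\gamma$ in absolute value.

At a contact, point $0$ is therefore covered by the first disk, and point $m$ is not. Let $j$ be the first index that the first disk misses. The two reaches are then at least $v_j-2\gamma$ and $-v_j-2\gamma$. Each pivot has reach at least $-2\gamma$.

Add these $O(1)$ inequalities. The reaches sum to zero and the values $v_j$ cancel, so each inequality is tight up to $O(\gamma)$. The translation of $B$ gives the required $x$. ∎

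*Proof of Theorem 3.* For $k=4$, the map $(\ell_1,\ell_2,\ell_3)$ has as its image all triples with sum zero. Apply Lemma 14 to the three input sets. An integer sum that is $O(\gamma)$ must be zero, so the points can be covered exactly when the 3SUM instance has a solution.

For $k=5$, let $s_0,s_1,s_2,s_3$ be the ratios $x/y$ of the normals of $B$ in channels $4,2,3,1$, respectively. As $\sigma$ goes from $0.1$ to $0.2$, the cross-ratio

$$\frac{(s_1-s_0)(s_3-s_2)}{(s_2-s_1)(s_3-s_0)}$$

goes from more than $0.5$ to $0$. Choose $\sigma$ so that it equals $1/3$, the cross-ratio of $0,1,2,3$. In suitable linear coordinates $(\alpha,\beta)$, the four forms are then $\kappa_i(\alpha+i\beta)$ for $i=0,1,2,3$, with constants $\kappa_i\ne0$.

Given four integer sets, scale the $i$th by $\kappa_i$ and apply Lemma 14. A progression with one term in each set yields a cover. Conversely, a cover yields one integer from each set, with second differences that are $O(\gamma)$ and hence zero.

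To exclude constant progressions, shift the input to be nonnegative. For each bit position and bit value, restrict the first set to the numbers with that value and the second set to those with the opposite value. This gives $O(\log n)$ instances. ∎

Adding distant isolated points extends both reductions to every larger fixed $k$.

## 7 Conclusion and future work

Planar $k$-center can be solved in near-linear time for $k\le3$. For any fixed $k\ge4$, such an algorithm would give one for 3SUM.

Two gaps remain. Adding a distant point transfers the $\Omega(n\log n)$ lower bound of [7] to three centers, and we do not know whether this bound can be attained. For four centers, trying $O(n^2)$ positions of one disk gives a near-cubic decision algorithm, and we do not know whether near-quadratic time is possible.
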